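\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\lang}{\mathcal{L}}
\newcommand*{\ret}{\mathcal{R}}
\newcommand*{\asy}{\mathfrak{A}}
\newcommand*{\from}{\colon}
\newcommand*{\Gr}{\operatorname{Gr}}
\newcommand*{\Fold}{\operatorname{Fold}}
\newcommand*{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A structure theorem for shift spaces with stable return groups}
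\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The return groups of a minimal shift space are the subgroups of the free group generated by its sets of return words. We determine the aperiodic minimal shift spaces of finite topological rank whose return groups eventually stabilize. Either gluing and folding the asymptotic pairs collapses a half-orbit to a finite graph, or the shift space has an $S$-adic representation by invertible substitutions of graphs. In the second case the dimension group is finitely generated. If the shift space is moreover substitutive, then a single invertible substitution suffices and the Perron eigenvalue is an algebraic unit. We also show that eventual stability is not preserved by topological conjugacy, which answers a question of Gheeraert, Goulet-Ouellet, Leroy and Stas.
\end{abstract}

\maketitle

\section{Introduction}

Return words, introduced by Durand~\cite{Dur98a}, record what is read between successive occurrences of a word in a shift space. In many classical examples they generate the whole free group over the alphabet, however long the word is. This holds for Sturmian and strict episturmian shift spaces~\cite{JV}, for dendric and connected shift spaces~\cite{Tree}, and for suffix-connected ones~\cite{GO}. In the Thue--Morse shift space, by contrast, the subgroups they generate keep decreasing~\cite{BG}.

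Gheeraert, Goulet-Ouellet, Leroy and Stas~\cite{GGLS} organized these results around the notion of \emph{eventual stability}, which asks that the subgroup stop changing once the word is long enough. They proved that eventually suffix-connected shift spaces have this property, that aperiodic automatic shift spaces do not, and that it passes to images under substitutions. They asked whether it can be understood combinatorially, and whether it is preserved by topological conjugacy.

Our aim is to answer the first question for shift spaces of finite topological rank, and to settle the second. Finite topological rank covers all minimal shift spaces whose factor complexity $p$ satisfies $\liminf p(n)/n<\infty$~\cite{DDMP}, and thus all the substitutive, linearly recurrent and eventually dendric ones. We show that in this class eventual stability has exactly two causes. The first is visible on the asymptotic pairs, of which there are finitely many up to the shift~\cite{EM}: gluing them and folding the result may collapse a half-orbit to a finite graph. The second is that the shift space is built by composing automorphisms of a free group, represented by substitutions on graphs. That free group need not be the one over the alphabet, and the automorphisms need not be the substitutions given by return words.

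Some links between return words and invertibility were known. Dendric shift spaces have $S$-adic representations by automorphisms~\cite{Bifix}, and their dimension groups are free Abelian of finite rank~\cite{Dim}. Under additional hypotheses on a given directive sequence, Almeida, Costa and Goulet-Ouellet~\cite{ACG} relate its invertibility to the groups generated by return words. Here no sequence is given, and the problem is to construct one. Our main tool is Stallings folding~\cite{Sta}, which was applied to Rauzy graphs in~\cite{Tree,GO}. The objects we construct are instances of the graph towers of~\cite{BHL} and of the unfolding sequences of~\cite{NPR}. The separation of long and short edges in our proof is inspired by the work of Reynolds~\cite{Rey} and Mutanguha~\cite{Mut} on the iteration of a single non-surjective endomorphism of a free group.

The paper is organized as follows. In Section~\ref{s:pre} we express eventual stability in terms of finite graphs. Section~\ref{s:sources} introduces collapsing shift spaces and invertible representations, and shows that each gives eventual stability. The converse, which is our main result, is proved in Section~\ref{s:structure} (Theorem~\ref{t:main}). In Section~\ref{s:subst} we show that the representation can be taken stationary for substitutive shift spaces (Theorem~\ref{t:stationary}).

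Section~\ref{s:dim} draws dynamical consequences. An invertible representation forces the dimension group to be finitely generated (Theorem~\ref{t:dim}) and Perron eigenvalues to be units (Corollary~\ref{c:unit}). In finite topological rank, eventual stability always forces the group of continuous eigenvalues to be finitely generated (Corollary~\ref{c:eigen}), which extends the obstruction found in~\cite{GGLS} for automatic shift spaces. Finally, in Section~\ref{s:conj} we exhibit a stable shift space with a conjugate that is not eventually stable (Theorem~\ref{t:conj}), and we describe the shift spaces of finite topological rank for which this cannot happen (Proposition~\ref{p:allconj}).

\section{Preliminaries}\label{s:pre}

\subsection{Shift spaces and return groups}

Throughout, $X\subseteq\cA^\Z$ is an aperiodic minimal shift space in which every letter occurs, and $S$ is the shift map. We write $\lang(X)$ for its language, $\lang_n(X)$ for the words of length $n$ in it, and $F_\cA$ for the free group over $\cA$. A \emph{substitution} is a morphism of free monoids, and $\sigma[Y]$ denotes the shift-closure of the image of a shift space $Y$. We call $X$ \emph{primitive substitutive}, generated by $(\sigma,\tau)$, if it has the language of the image under a letter-to-letter substitution $\tau$ of a fixed point of a primitive substitution $\sigma$.

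A \emph{return word} to a non-empty $u\in\lang(X)$ is a word $r$ such that $ru\in\lang(X)$ contains exactly two occurrences of $u$, as a prefix and as a suffix. These words form a finite set $\ret_X(u)$, and $\ret_X(\varepsilon)=\cA$. Coding the points of $X$ by return words to $u$ gives the \emph{derived shift space} $D_u(X)$. The \emph{return group} to $u$ is $\gen{\ret_X(u)}\le F_\cA$. Following~\cite{GGLS}, we call $X$ \emph{eventually stable} if there is $M$ such that $\gen{\ret_X(u)}=\gen{\ret_X(w)}$ whenever $w$ is the length-$M$ prefix of $u$. We call it \emph{stable} if all its return groups are equal to $F_\cA$.

\subsection{Graphs and folds}

Graphs are directed, may have loops and multiple edges, and are finite unless stated otherwise. We write $E(\Gamma)$ for the set of edges and call $|\Gamma|=\#E(\Gamma)$ the \emph{size} of $\Gamma$. A \emph{path} follows the orientation, whereas a \emph{walk} may cross edges backwards. A walk is \emph{reduced} if it never backtracks. The \emph{rank} of a connected graph is the rank of its fundamental group.

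In a \emph{labeled} graph each edge carries a letter, so each walk has a label in $F_\cA$. Morphisms send edges to edges and preserve labels. A morphism is an \emph{immersion} if it is injective on the edges leaving any vertex and on the edges entering any vertex. A \emph{fold} identifies two distinct edges that have the same label and share their origin or share their terminus. A graph is \emph{folded} if no fold is possible. We use the following standard facts~\cite{Sta,KM}.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item A morphism $\Gamma'\to\Gamma$ factors as a sequence of folds $\Gamma'\to\Fold(\Gamma'/\Gamma)$ followed by an immersion. Every morphism over $\Gamma$ from $\Gamma'$ to a graph immersed in $\Gamma$ factors through $\Fold(\Gamma'/\Gamma)$. Taking for $\Gamma$ one vertex with a loop for each letter, we obtain a folded graph denoted $\overline{\Gamma'}$.
\item A fold of two parallel edges lowers the rank by one, and any other fold is a homotopy equivalence. Two vertices identified by a sequence of folds are joined by a walk with trivial label.
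\item Immersions send reduced walks to reduced walks. In a folded graph, a non-empty reduced walk has non-trivial label, so every walk with trivial label is closed.
\item If $\Gamma$ is strongly connected, the labels of the closed paths at a vertex generate the group $H$ of labels of the closed walks at this vertex. The pointed graph $\overline\Gamma$ and the group $H$ determine each other. Without its base point, $\overline\Gamma$ depends only on the conjugacy class of $H$.
\end{enumerate}

\subsection{Models and towers}

\begin{definition}
A \emph{model} of $X$ is a connected labeled graph $\Gamma$ with a continuous surjection $p\from X\to E(\Gamma)$ such that, for every $x\in X$, the sequence $(p(S^ix))_{i\in\Z}$ is a path with label $x$. This path is the \emph{lift} of $x$, and the origin of $p(x)$ is the \emph{vertex of $x$} in $\Gamma$. A model $(\Gamma',p')$ \emph{refines} $(\Gamma,p)$ if there is a morphism $f\from\Gamma'\to\Gamma$ with $fp'=p$.
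\end{definition}

Such a morphism $f$ is onto, and folding a model gives a model. By minimality, a model is strongly connected, and every long enough segment of a lift covers all its edges.

For instance, let $\Lambda_m$ have vertex set $\lang_{2m}(X)$ and edge set $\lang_{2m+1}(X)$, where each edge goes from its prefix to its suffix and is labeled by its central letter. It is a model with $p(x)=x_{[-m,m]}$. Any model is refined by $\Lambda_m$ for all large $m$.

\begin{lemma}\label{l:criterion}
The following are equivalent: $X$ is eventually stable; the sequence $|\overline{\Lambda_m}|$ is bounded; the folded models of $X$ have bounded size. If every folded model has a single vertex, then $X$ is stable.
\end{lemma}

\begin{proof}
Let $\Gamma_n$ be the Rauzy graph of order $n$, with each edge $w\in\lang_{n+1}(X)$ labeled by its first letter. It is a model with $p(x)=x_{[0,n]}$. Let $\Gr(u)$ be the group of labels of closed walks at $u$ in $\Gamma_{|u|}$. By~\cite[Proposition~7]{GGLS}, $X$ is eventually stable if and only if there is $K$ such that $\Gr(u)=\Gr(w)$ whenever $w$ is the length-$K$ prefix of $u$. Moreover, $X$ is stable if and only if $\Gr(u)=F_\cA$ for all $u$. This gives the last claim.

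Taking prefixes induces surjections $\overline{\Gamma_{n+1}}\to\overline{\Gamma_n}$. By (F4), $X$ is eventually stable if and only if these are eventually isomorphisms, that is, if and only if $|\overline{\Gamma_n}|$ is bounded. The graph $\Lambda_m$ is $\Gamma_{2m}$ with shifted labels, and the shift only conjugates the group of labels at a vertex. Hence $\overline{\Lambda_m}\cong\overline{\Gamma_{2m}}$. Finally, each folded model is refined by some $\overline{\Lambda_m}$, by (F1).
\end{proof}

\begin{definition}
A \emph{tower} is a sequence $(\Gamma_n)_{n\ge1}$ of models of bounded rank such that $\Gamma_{n+1}$ refines $\Gamma_n$ and $|\Gamma_n|\to\infty$. It is \emph{cofinal} if every model is refined by some $\Gamma_n$. It is \emph{invertible} if each map $\Gamma_{n+1}\to\Gamma_n$ is a sequence of folds that preserve the rank.
\end{definition}

Recall that $X$ has \emph{topological rank} at most $K$ if it has a nested sequence of Kakutani--Rokhlin partitions, each with at most $K$ columns, which generate the topology and whose bases shrink to a point~\cite{HPS,DDMP}. A fine enough partition defines a model. Its edges are the atoms, and each column forms a cycle through a vertex representing the base. Thus $X$ then has a cofinal tower of rank at most $K$. This is the only way in which we use topological rank.

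\section{Two sources of stability}\label{s:sources}

\subsection{Collapsing shift spaces}

Let $\sim$ be the smallest equivalence relation on $X$ with the following two properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $x_{(-\infty,0)}=y_{(-\infty,0)}$ or $x_{[0,\infty)}=y_{[0,\infty)}$, then $x\sim y$.
\item If $x_0=y_0$, then $x\sim y$ if and only if $Sx\sim Sy$.
\end{enumerate}
Let $\asy(X)$ be the infinite labeled graph with vertex set $X/{\sim}$ and edges the triples $([x],x_0,[Sx])$. It is folded by (b). One obtains it by drawing each orbit as a labeled line, gluing the lines along their common half-lines, and folding. An orbit that is asymptotic to no other remains a line.

\begin{definition}
The shift space $X$ is \emph{collapsing} if some forward or backward half-orbit meets only finitely many classes of $\sim$.
\end{definition}

\begin{proposition}\label{p:collapsing}
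If a half-orbit meets only $k$ classes of $\sim$, then every folded model has at most $k$ vertices. In particular, a collapsing shift space is eventually stable.
\end{proposition}

\begin{proof}
In a folded model, having the same vertex is an equivalence relation satisfying (b). It also satisfies (a). Indeed, if $x_{[0,\infty)}=y_{[0,\infty)}$, then $S^ix$ and $S^iy$ have the same vertex for large $i$ by continuity, and (b) brings us back to $i=0$. The other case is symmetric. So the vertex of $x$ depends only on $[x]$. A half-orbit is dense, hence visits every vertex. We conclude by Lemma~\ref{l:criterion}.
\end{proof}

\begin{example}\label{e:collapsing}
Consider the substitutions
\[
\zeta\from 1\mapsto1231,\ 2\mapsto1232,\ 3\mapsto1233,
\qquad
\eta\from 1\mapsto ab,\ 2\mapsto aba,\ 3\mapsto abb.
\]
Let $Z$ be generated by $\zeta$, and let $X=\eta[Z]$. Put $B_n=\eta\zeta^n(1)$. By induction,
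\[
\eta\zeta^n(2)=B_na,\qquad \eta\zeta^n(3)=B_nb,\qquad B_{n+1}=B_nB_naB_nbB_n.
\]
Thus $B_n$ is both a prefix and a suffix of $B_{n+1}$, and for $s\in\{\varepsilon,a,b\}$ the pointed words $B_n\cdot sB_n$ converge to a point $x^s\in X$. The points $x^a$ and $x^b$ are distinct and asymptotic, so $X$ is aperiodic.

The points $x^\varepsilon,x^a,x^b$ have the same past, and $x^\varepsilon,Sx^a,Sx^b$ have the same future. So the vertex $[x^\varepsilon]$ of $\asy(X)$ carries a loop labeled $a$ and a loop labeled $b$. As $\asy(X)$ is folded, the forward orbit of $x^\varepsilon$ stays in this class. Hence $X$ is collapsing, and it is stable by Proposition~\ref{p:collapsing} and Lemma~\ref{l:criterion}.
\end{example}

\subsection{Invertible representations}

Let $G'$ and $G$ be strongly connected unlabeled graphs. A \emph{graph substitution} $\sigma\from G'\to G$ sends each vertex to a vertex, and each edge to a non-empty path between the images of its endpoints. In particular it is a substitution $E(G')^*\to E(G)^*$. We call it \emph{invertible} if it induces an isomorphism of fundamental groups. For graphs with one vertex, this is the usual notion of invertible substitution. When $G'=G$, it is an orientation-preserving train track map in the sense of~\cite{BH}.

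\begin{definition}\label{d:rep}
An \emph{invertible representation} of $X$ consists of strongly connected graphs $G_1,G_2,\dots$ of bounded size, invertible graph substitutions $\sigma_n\from G_{n+1}\to G_n$, a non-erasing substitution $\theta\from E(G_1)^*\to\cA^*$, and minimal shift spaces $Y_n$ of paths in $G_n$ using every edge, with the following properties. Here $\theta_n=\theta\sigma_1\cdots\sigma_{n-1}$.
\begin{enumerate}
\item We have $\theta[Y_1]=X$ and $\sigma_n[Y_{n+1}]=Y_n$ for all $n$.
\item There is $C\ge1$ such that $\min\{|\theta_n(w)| : w\in\lang_C(Y_n)\}\to\infty$.
\end{enumerate}
The representation is \emph{stationary} if $G_n$, $\sigma_n$ and $Y_n$ do not depend on $n$.
\end{definition}

In this situation $X$ is the $S$-adic shift space generated by $(\theta,\sigma_1,\sigma_2,\dots)$. For $C=1$, condition (ii) says that this sequence is everywhere growing. Larger values of $C$ allow letters that do not grow, provided that they occur in bounded runs.

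\begin{example}
The Tribonacci substitution $a\mapsto ab$, $b\mapsto ac$, $c\mapsto a$ gives a stationary invertible representation with one vertex and $C=1$. The substitution $a\mapsto asb$, $b\mapsto a$, $s\mapsto s$ gives one with $C=2$.
\end{example}

Given an invertible representation, let $\Omega_n$ be the graph with vertex set $\lang_{2C}(Y_n)$ and edge set $\lang_{2C+1}(Y_n)$. It is strongly connected, and taking the central letter defines a map $\Omega_n\to G_n$. These maps fall into finitely many isomorphism classes.

\begin{proposition}\label{p:rep-stable}
A shift space with an invertible representation is eventually stable.
\end{proposition}

\begin{proof}
Identify $\pi_1(G_n)$ with $F=\pi_1(G_1)$ by means of $\sigma_1\cdots\sigma_{n-1}$. Let $H_n\le F$ be the image of $\pi_1(\Omega_n)$, which is defined up to conjugacy. As $\sigma_n$ is non-erasing, it lifts to a graph substitution $\Omega_{n+1}\to\Omega_n$. So $H_{n+1}$ is conjugate into $H_n$.

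Let $I$ be an infinite set of indices for which the maps $\Omega_n\to G_n$ are isomorphic. For $n<n'$ in $I$, there is then an automorphism $\varphi$ of $F$ such that $\varphi(H_n)\le H_n$ and $\varphi(H_n)$ is conjugate to $H_{n'}$. We claim that $\varphi(H_n)=H_n$, by the argument of~\cite[Lemma~19]{GGLS}. Suppose that $h\in H_n\setminus\varphi(H_n)$. By Hall's theorem~\cite{Hall}, there is a normal subgroup $N$ of finite index with $h\notin\varphi(H_n)N$, and we may take $N$ characteristic. Then the image of $\varphi(H_n)$ in $F/N$ is strictly contained in that of $H_n$, although both have the same order. This proves the claim, so the groups $H_n$ with $n\in I$ are conjugate.

Let $\widehat\Omega_n$ be the labeled graph obtained from $\Omega_n$ by replacing each edge with central letter $e$ by a path labeled $\theta_n(e)$. Its group of labels is conjugate to $\theta(H_n)$. By (F4), folding $\widehat\Omega_n$ gives the same graph $\Theta$ for all $n\in I$.

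Fix $m$, and take $n\in I$ such that $|\theta_n(w)|\ge m$ for all $w\in\lang_C(Y_n)$. An edge of $\widehat\Omega_n$ is a position in the central block of some $\theta_n(w'ew'')$ with $|w'|=|w''|=C$. Sending it to the factor of length $2m+1$ centered at this position defines a morphism $\widehat\Omega_n\to\Lambda_m$, which is onto because $\theta_n[Y_n]=X$. Hence $|\overline{\Lambda_m}|\le|\Theta|$, and Lemma~\ref{l:criterion} applies.
\end{proof}

\section{The structure theorem}\label{s:structure}

\begin{theorem}\label{t:main}
Let $X$ be an aperiodic minimal shift space of finite topological rank $K$. Then $X$ is eventually stable if and only if it is collapsing or has an invertible representation. If $X$ is eventually stable and not collapsing, the graphs of the representation can be chosen with at most $3(K-1)$ edges.
\end{theorem}

One implication is given by Propositions~\ref{p:collapsing} and~\ref{p:rep-stable}. For the other, we fold a tower over one of its own terms. If the resulting graphs always stay bounded, we obtain an invertible tower. If they grow, stability forces them to contain short cycles with trivial label, and killing these cycles lowers the rank. To make this precise, we first describe a tower near its branching vertices.

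\subsection{The limit of a tower}\label{ss:limit}

Let $(\Delta_n)$ be a tower of rank at most $r$. A vertex is \emph{branching} if its total degree is at least $3$. A \emph{chain} is a non-empty path between branching vertices with no branching vertex in its interior. Since $X$ is aperiodic, $\Delta_n$ is not a cycle, so its edges are partitioned into chains. There are at most $2(r-1)$ branching vertices and $3(r-1)$ chains. They are the vertices and edges of a graph $G_n$.

After passing to a subsequence, we may identify all the graphs $G_n$ and assume that each chain is of one of two kinds. A \emph{short} chain has a label independent of $n$. A \emph{long} chain has length tending to infinity, and its label converges both when read from the beginning and when read from the end. Let $\Sigma$ be the labeled graph, possibly disconnected, formed by all the branching vertices and the short chains. We may assume that the long chains have more than $|\Sigma|$ edges.

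For each long chain, attach to $\Sigma$ an outgoing ray at its origin and an incoming ray at its terminus, labeled by the two limit words. Call the resulting infinite graph $\Delta_\infty$. For $\rho\ge1$, let $N_\rho$ consist of $\Sigma$ and the $\rho$ nearest edges of each ray. For $\rho$ fixed and $n$ large, $N_\rho$ is also a subgraph of $\Delta_n$.

There is $\ell$ such that \emph{no lift to any $\Delta_n$ has $\ell$ consecutive edges in $\Sigma$}. Indeed, choose $\ell$ such that any $\ell$ consecutive edges of a lift cover $\Delta_1$. A segment contained in $\Sigma$ projects onto at most $|\Sigma|<|\Delta_1|$ edges, so it is shorter than $\ell$.

Consequently, a lift to $\Delta_n$ alternates between long chains and paths in $\Sigma$, possibly empty, of length less than $\ell$. Each passage from one long chain to the next determines a two-sided infinite path in $\Delta_\infty$, made of an incoming ray, a path in $\Sigma$ and an outgoing ray. There are finitely many possibilities, so we may assume that the same ones occur for all $n$. We call these paths \emph{lines}, and we say that the tower is now \emph{normalized}. Every edge of $\Delta_\infty$ lies on a line. A line with a chosen origin of time has a label in $X$.

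Fix $\rho$ and let $n$ be large. If the vertex of $x\in X$ in $\Delta_n$ lies in $N_\rho$, then near time $0$ the lift of $x$ follows a unique pointed line. We write $x^*\in X$ for the label of this line. For fixed $\rho$, the point $x^*$ takes finitely many values, and $x$ agrees with $x^*$ on an interval $[-t_n,t_n]$, where $t_n\to\infty$.

\begin{definition}
A tower is \emph{tight} if $x\sim y$ whenever $x$ and $y$ have the same vertex in each of its terms.
\end{definition}

Cofinal towers are tight, and a tower is tight if and only if any given subsequence is.

\begin{lemma}\label{l:tight}
Let $(\Gamma_n)$ be a tight tower, and let $(\Delta_n)$ be a tower such that each model $\Delta_n$ is obtained from $\Gamma_n$ by folds. Then $(\Delta_n)$ is tight. Moreover, once $(\Delta_n)$ is normalized, there is a morphism $h\from\Delta_\infty\to\asy(X)$ which sends the vertex at time $0$ of a pointed line with label $y$ to $[y]$.
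\end{lemma}

\begin{proof}
Normalize $(\Delta_n)$, and pass to the corresponding subsequence of $(\Gamma_n)$. Fix $\rho$. For a model $\Theta$ refining $\Delta_n$, consider the following property.
\begin{itemize}
\item[$(*)$] If $x$ and $y$ have the same vertex in $\Theta$, and this vertex maps into $N_\rho$, then $x^*\sim y^*$.
\end{itemize}

We first show that $\Gamma_n$ satisfies $(*)$ for large $n$. Otherwise there are counterexamples $x^{(n)},y^{(n)}$ for infinitely many $n$, and we may assume that they all give the same pair $x^*\not\sim y^*$. Then $x^{(n)}\to x^*$ and $y^{(n)}\to y^*$. For $k\le n$, the points $x^{(n)}$ and $y^{(n)}$ have the same vertex in $\Gamma_k$. By continuity so do $x^*$ and $y^*$, for every $k$. This contradicts tightness.

Next we show that $(*)$ is preserved by each fold leading from $\Gamma_n$ to $\Delta_n$. By symmetry, suppose that the fold identifies edges $e,e'$ of $\Theta$ with the same origin. It identifies no vertices other than their termini, and we may assume that these map into $N_\rho$. Choose $x,y$ with $p(x)=e$ and $p(y)=e'$. It suffices to prove that $(Sx)^*\sim(Sy)^*$. The edges $e$ and $e'$ have the same image in $\Delta_n$. If this image is an edge of $N_\rho$, then $(Sx)^*=S(x^*)$ and $(Sy)^*=S(y^*)$. We have $x^*\sim y^*$ by $(*)$ and $x^*_0=y^*_0$, so (b) applies. Otherwise the image enters $N_\rho$ along an incoming ray. Then $(Sx)^*$ and $(Sy)^*$ have the same past, and (a) applies.

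Thus $\Delta_n$ satisfies $(*)$ for large $n$. Every pointed line through a vertex of $N_\rho$ is followed by some lift, and $\rho$ is arbitrary. So any two pointed lines through the same vertex have equivalent labels. Hence $h$ is well defined on vertices, and it is a morphism because every edge lies on a line.

Finally, suppose that $x$ and $y$ have the same vertex in every $\Delta_n$. If the distance from this vertex to $\Sigma$ is unbounded, then $x$ and $y$ agree on arbitrarily large intervals around $0$, so $x=y$. Otherwise the vertex lies in a fixed $N_\rho$. Along a subsequence, $x^*$ and $y^*$ are then constant. Since $t_n\to\infty$, they are equal to $x$ and $y$, and $(*)$ gives $x\sim y$.
\end{proof}

\subsection{Existence of invertible towers}

Let $(\Gamma_n)$ be a tower. For $m\le n$, the graph $\Fold(\Gamma_n/\Gamma_m)$ is a model refining $\Gamma_m$. By (F1), it is refined by $\Fold(\Gamma_{n+1}/\Gamma_m)$. The refinement map is an immersion, because both graphs are immersed in $\Gamma_m$.

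\begin{lemma}\label{l:bounded}
Suppose that, for every $m$, the size of $\Fold(\Gamma_n/\Gamma_m)$ is bounded in $n$. Then there is an invertible tower, of rank at most that of $(\Gamma_n)$, such that each $\Gamma_m$ is refined by one of its terms.
\end{lemma}

\begin{proof}
For each $m$, the models $\Fold(\Gamma_n/\Gamma_m)$ are eventually equal to a model $\Delta_m$, which refines $\Gamma_m$. To fold $\Gamma_n$ over $\Gamma_m$, one may begin by folding it over $\Gamma_{m+1}$. Taking $n$ large, we see that $\Delta_m$ is obtained from $\Delta_{m+1}$ by folds. By (F2), the rank of $\Delta_m$ is non-decreasing in $m$ and bounded by the rank of $(\Gamma_n)$. It is therefore eventually constant, and it remains to discard the first terms.
\end{proof}

\begin{proposition}\label{p:tower}
Let $X$ have topological rank at most $K$. If $X$ is eventually stable and not collapsing, then it has an invertible tower of rank at most $K$.
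\end{proposition}

\begin{proof}
Let $r\le K$ be the least integer for which there is a tight tower $(\Gamma_n)$ of rank at most $r$. By Lemma~\ref{l:bounded}, it is enough to derive a contradiction from the existence of $m$ such that the models $\Delta_n=\Fold(\Gamma_n/\Gamma_m)$ have unbounded size. In that case they form a tower whose maps are immersions. Normalize it, and let $h\from\Delta_\infty\to\asy(X)$ be given by Lemma~\ref{l:tight}.

\smallskip
\emph{Step 1: every non-empty reduced closed walk in $\Sigma$ has non-trivial label.}
The immersion $\Delta_{n+1}\to\Delta_n$ sends branching vertices to branching vertices. It therefore sends a short chain to a concatenation of chains of total length at most $|\Sigma|$, all of which must be short. So it maps $\Sigma$ into $\Sigma$.

Let $\Delta'_n$ be obtained from $\Delta_n$ by performing the folds $\Sigma\to\overline\Sigma$. By (F1) and the previous paragraph, $\Delta'_{n+1}$ refines $\Delta'_n$. Since $|\Delta'_n|\ge|\Delta_n|-|\Sigma|$, these models form a tower, which is tight by Lemma~\ref{l:tight}. By the minimality of $r$, some $\Delta'_n$ has rank $r$. So none of the folds $\Sigma\to\overline\Sigma$ identifies parallel edges, and $\Sigma\to\overline\Sigma$ is a homotopy equivalence. The claim follows from (F3).

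\smallskip
\emph{Step 2: there is no walk with trivial label between vertices $a_1,a_2$ of two distinct outgoing rays such that the rays have the same label from $a_1$ and $a_2$ onwards.}
Suppose that $q$ is such a walk. Choose $d\ge1$ such that the edge of $x$ in $\Gamma_m$ depends only on $x_{[-d,d]}$. Move $a_1$ and $a_2$ forward by $d$ steps, extend $q$ accordingly, and reduce it. The label of $q$ is still trivial, and $q$ is non-empty because $a_1\ne a_2$. Fix $k$ such that the long chains of $\Delta_k$ are longer than $q$.

For $n$ large, $q$ is a walk in $\Delta_n$. Choose $x,y\in X$ with vertices $a_1,a_2$ in $\Delta_n$. They agree on $[-d,t]$, where $t$ tends to infinity with $n$. So their lifts to $\Gamma_m$ agree on $[0,t-d]$. If $n$ is large enough, their lifts to $\Delta_k$ agree at time $\lfloor t/2\rfloor$, by continuity. Since $\Delta_k\to\Gamma_m$ is an immersion, we can go backwards in time and find that $x$ and $y$ have the same vertex in $\Delta_k$.

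The image of $q$ under the immersion $\Delta_n\to\Delta_k$ is thus a non-empty reduced closed walk with trivial label. Its cyclic reduction is too short to cross a long chain, so it lies in $\Sigma$. This contradicts Step~1. The same argument applies to two incoming rays.

\smallskip
\emph{Step 3: finitely many folds turn $\Delta_\infty$ into a folded graph.}
Fold $\Sigma$, and then attach the rays one at a time. Suppose that finitely many folds have produced a folded graph $\Phi$, which is a finite graph with the previous rays attached. By symmetry, suppose that the next ray is outgoing. Read its label in $\Phi$ from the point of attachment, as far as possible. If the reading stops, we fold the part that has been read and obtain a folded graph again.

Otherwise the reading gives an infinite path in $\Phi$. By (F2), each vertex of the ray is joined in $\Delta_\infty$, by a walk with trivial label, to a preimage of the corresponding vertex of this path. An infinite path in $\Phi$ either ends along a previous outgoing ray or stays in a finite subgraph. The first case is excluded by Step~2. In the second case the ray has finite image under $h$, by (F3) applied to $\asy(X)$. But the ray is the end of a line, with label $y$ say, and $h$ maps the vertex of this line at time $i$ to $[S^iy]$. So $X$ is collapsing, contrary to the hypothesis.

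\smallskip
The folds of Step~3 take place in some $N_\rho$. For large $n$, the same folds turn $\Delta_n$ into a folded model with at least $|\Delta_n|-|N_\rho|$ edges. By Lemma~\ref{l:criterion}, $X$ is not eventually stable. This is the desired contradiction.
\end{proof}

\subsection{From towers to representations}

The maps of an invertible tower need not send branching vertices to branching vertices. We correct this by sliding the vertices forward. The next proposition completes the proof of Theorem~\ref{t:main}.

\begin{proposition}\label{p:tower-rep}
If $X$ has an invertible tower of rank at most $K$, then it has an invertible representation whose graphs have at most $3(K-1)$ edges.
\end{proposition}

\begin{proof}
Normalize the tower $(\Delta_n)$. Passing to a further subsequence, assume that the long chains of $\Delta_n$ have length at least $n+\sum_{k<n}|\Delta_k|$. Let $G_n$ be the graph of chains, and let $Y_n$ be the set of sequences of chains read along the lifts to $\Delta_n$. It is a minimal shift space, being a factor of an induced system of $X$. Let $\theta$ send each chain of $\Delta_1$ to its label.

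Let $\kappa_n\from\Delta_n\to G_n$ send the first edge of each chain to that chain and contract all the other edges. This is a homotopy equivalence. For a chain $e$ of $\Delta_{n+1}$, let $\sigma_n(e)$ be the image of $e$ under $\Delta_{n+1}\to\Delta_n\to G_n$. Then $\sigma_n\from G_{n+1}\to G_n$ is a homotopy equivalence which sends vertices to vertices and edges to paths, possibly empty. By construction $\sigma_n[Y_{n+1}]=Y_n$ and $\theta[Y_1]=X$.

Suppose that $w\in\lang(Y_n)$ codes the lift of $x$ on $[i,j)$. Then $\sigma_{n-1}(w)$ codes the lift of $x$ to $\Delta_{n-1}$ on $[i',j')$, where $i'\ge i$ and $j'\ge j$ are the first times at which this lift is at a branching vertex. As $i'-i\le|\Delta_{n-1}|$, iterating gives
\[
|\theta_n(w)|\ge j-i-\sum_{k<n}|\Delta_k|.
\]
Any $\ell$ consecutive chains of a lift include a long one. Hence $|\theta_n(w)|\ge n$ for all $w\in\lang_\ell(Y_n)$, which is the growth condition with $C=\ell$.

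It remains to remove the edges $e$ of $G_n$ for which $\theta_n(e)$ is empty. They form a forest, since $\sigma_1\cdots\sigma_{n-1}$ contracts them and is injective on the fundamental group. The map $\sigma_n$ sends an edge of $G_{n+1}$ into the forest of $G_n$ exactly when that edge belongs to the forest of $G_{n+1}$. Contract these forests and delete their edges from the $Y_n$. The $\sigma_n$ become invertible graph substitutions, and the conditions of Definition~\ref{d:rep} still hold.
\end{proof}

\section{The case of substitutive shift spaces}\label{s:subst}

\begin{theorem}\label{t:stationary}
An aperiodic primitive substitutive shift space is eventually stable if and only if it is collapsing or has a stationary invertible representation.
\end{theorem}

In view of Section~\ref{s:structure}, we may start from an invertible tower $(\Delta_n)$, prepared as in the proof of Proposition~\ref{p:tower-rep}. We will show that the pairs $(G_n,Y_n)$ fall into finitely many isomorphism classes.

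Let $X'$ be the shift space of lifts to $\Delta_1$, over the alphabet $E(\Delta_1)$. In this section we label the edges of $\Delta_n$ by their images in $\Delta_1$. The shift space $X'$ is conjugate to $X$, so it is again primitive substitutive~\cite{Que}. Let $z$ be a primitive substitutive sequence generating it. We use two results from~\cite{Dur98a,DHS}. First, there is an integer $L$ such that every return word $w$ to a non-empty $u\in\lang(X')$ satisfies
\begin{equation}\label{eq:LR}
|u|/L\le|w|\le L|u|.
\end{equation}
Second, up to renaming letters, there are finitely many derived shift spaces $D_u(X')$ with $u$ a prefix of $z$.

We begin with a form of the bounded cancellation lemma of Cooper~\cite{Coo}.

\begin{lemma}\label{l:cancel}
Two paths in $\Delta_n$ with the same image in $\Delta_1$ agree, except possibly in their first $|\Delta_n|$ and last $|\Delta_n|$ edges.
\end{lemma}

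\begin{proof}
Consider a fold of two edges $e,e'$ with the same origin and distinct termini. Suppose that two paths with the same image differ at a position that is not the last. There, one uses $e$ and the other uses $e'$. Their next edges have distinct origins and the same image, which is impossible. So the paths can differ only in their last edge. Folds at a common terminus are symmetric. The lemma follows by induction, since $\Delta_n\to\Delta_1$ consists of fewer than $|\Delta_n|$ folds, none of which identifies parallel edges.
\end{proof}

In particular, a two-sided infinite path in $\Delta_n$ labeled by a point of $X'$ is a lift.

\begin{lemma}\label{l:runs}
There is an integer $c$ with the following property. For every $n$ and every non-empty union of chains $\Theta\ne\Delta_n$, no lift has $c|\Theta|$ consecutive edges in $\Theta$.
\end{lemma}

\begin{proof}
Let $u=u'u''$ be the prefix of $z$ with $|u'|=|u''|=|\Theta|$. Let $Q$ be the set of midpoints of the paths in $\Theta$ labeled $u$. Suppose that two vertices of $Q$ lie in the interior of a chain $e$, at distance $\delta$ along $e$. Both corresponding paths cross all of $e$, so the label of $e$ has two occurrences in $u$ at distance $\delta$. By~\eqref{eq:LR}, $\delta\ge|e|/L$. Thus each chain has at most $L$ interior vertices in $Q$, and $\#Q$ is bounded independently of $n$ and $\Theta$.

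Define an automaton with state set $Q$ over the alphabet $\ret_{X'}(u)$. It has a transition from $q$ to $q'$ reading $w$ whenever $\Theta$ contains a path from $q$ to $q'$ labeled $u'^{-1}wu'$. Up to renaming, there are finitely many pairs formed by such an automaton and the corresponding shift space $D_u(X')$. By compactness there is a constant $c'$ such that any of these automata that reads a word of $\lang_{c'}(D_u(X'))$ also reads a point of $D_u(X')$.

If $c$ is large enough in terms of $c'$ and $L$, then by~\eqref{eq:LR} a segment of a lift of length $c|\Theta|$ contains more than $c'$ occurrences of $u$. If this segment lies in $\Theta$, then the automaton reads a word of $\lang_{c'}(D_u(X'))$, hence a point of $D_u(X')$. So $\Theta$ contains a two-sided infinite path labeled by a point of $X'$. By Lemma~\ref{l:cancel} this path is a lift. It therefore covers $\Delta_n$, a contradiction.
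\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stationary}]
Only the construction of a stationary representation remains. List the chains $e_1,\dots,e_s$ of $\Delta_n$ by increasing length. Let $M_i$ be the largest number of consecutive chains of a lift that all belong to $\{e_1,\dots,e_i\}$, with $M_0=0$. For $i<s$, such a sequence has length less than $cs|e_i|$ by Lemma~\ref{l:runs}, so it contains $e_i$ fewer than $cs$ times. Therefore $M_i\le cs(M_{i-1}+1)$, and $M_{s-1}$ is bounded independently of $n$. Since $|e_s|\ge|\Delta_n|/s$, there is a constant $M$ such that at most $M$ chains start in any segment of length $L|\Delta_n|$ of a lift.

Let $u$ be the prefix of $z$ of length $|\Delta_n|$, and cut a point of $X'$ into return words to $u$. By~\eqref{eq:LR}, at most $M$ chains start inside each return word. By~\eqref{eq:LR} and Lemma~\ref{l:cancel}, the list of these chains is determined by that return word and its $L$ neighbors on each side. Thus $Y_n$ is obtained from $D_u(X')$ by a rule sending blocks of length $2L+1$ to words of length at most $M$ over $E(G_n)$. There are finitely many derived shift spaces and finitely many such rules. So the pairs $(G_n,Y_n)$ fall into finitely many isomorphism classes, and this remains true after the forests are contracted.

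Consider the resulting invertible representation, and choose $n$ such that $(G_n,Y_n)$ is isomorphic to $(G_{n'},Y_{n'})$ for infinitely many $n'$. For such an $n'>n$, we may regard $\sigma=\sigma_n\cdots\sigma_{n'-1}$ as an invertible graph substitution of $G_n$ with $\sigma[Y_n]=Y_n$. If $n'$ is large, the growth condition gives $|\sigma(w)|\ge2C$ for all $w\in\lang_C(Y_n)$. By induction, $|\sigma^k(w)|\ge2^kC$. Hence $G_n$, $\sigma$, $\theta_n$ and $Y_n$ form a stationary invertible representation.
\end{proof}

\section{Applications to dimension groups and eigenvalues}\label{s:dim}

The \emph{dimension group} $K^0(X)$ is the quotient of $C(X,\Z)$ by the subgroup of coboundaries $g\circ S-g$. By the Gottschalk--Hedlund theorem, a function in $C(X,\Z)$ is a coboundary as soon as its Birkhoff sums along one forward orbit are bounded; see~\cite{DP}. The next proof separates the contribution of the substitutions from that of the junctions between blocks, an idea that goes back to Barge and Diamond~\cite{BD}.

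\begin{theorem}\label{t:dim}
If $X$ has an invertible representation, then $K^0(X)$ is finitely generated. In particular, this holds if $X$ has finite topological rank, is eventually stable and is not collapsing.
\end{theorem}

\begin{proof}
Let $I$ be an infinite set of indices for which the maps $\Omega_n\to G_n$ are identified with a single map $\Omega\to G$. Let $P$ be the quotient of $\Z^{E(\Omega)}$ by the functions that depend only on the central letter.

Let $f\in C(X,\Z)$ depend on $x_{[-m,m]}$. For large $n\in I$, define $f_n\in\Z^{E(\Omega)}$ by letting $f_n(w'ew'')$ be the sum of $f$ over the positions of the central block $\theta_n(e)$ in $\theta_n(w'ew'')$. At most $2m$ of these terms depend on $w'$ and $w''$. So the class of $f_n$ in $P$ takes finitely many values as $n$ varies. Let $\beta(f)$ be its limit along a fixed non-principal ultrafilter on $I$. Then $\beta\from C(X,\Z)\to P$ is a morphism to a finitely generated Abelian group. It suffices to show that the image of $\ker\beta$ in $K^0(X)$ is finitely generated.

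Fix $y\in Y_1$. Let $W$ be the group of pairs $(f,g)\in C(X,\Z)\times\Z^{E(G_1)}$ such that
\[
\sum_{0\le i<|\theta(y_{[0,k)})|}f(S^i\theta(y))\;-\;\sum_{0\le i<k}g(y_i)
\]
is bounded for $k\ge0$. If $(f,0)\in W$, then $f$ is a coboundary. So the map $W\to K^0(X)$ given by $(f,g)\mapsto[f]$ factors through a subgroup of $\Z^{E(G_1)}$, and its image is finitely generated.

Now suppose that $\beta(f)=0$. Then some $f_n$ depends only on the central letter, and so defines a class in $H^1(G_n;\Z)$. By invertibility, this class is the pullback under $\sigma_1\cdots\sigma_{n-1}$ of the class of some $g\in\Z^{E(G_1)}$. Since $y\in\sigma_1\cdots\sigma_{n-1}[Y_n]$, it follows that $(f,g)\in W$. Thus the image of $\ker\beta$ is contained in that of $W$.
\end{proof}

\begin{corollary}\label{c:eigen}
If $X$ has finite topological rank and is eventually stable, then its group of continuous eigenvalues is finitely generated. If $X$ is collapsing, this group is finite.
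\end{corollary}

\begin{proof}
Let $g\from X\to\R/\Z$ be continuous with $g\circ S=g+\alpha$. The relation $g(x)=g(y)$ satisfies (b). It also satisfies (a), because $g(x)-g(y)=g(S^ix)-g(S^iy)$ for all $i$ and $g$ is uniformly continuous. So if a half-orbit meets only $k$ classes of $\sim$, then $\alpha$ has order at most $k$ in $\R/\Z$. This settles the collapsing case.

Otherwise $K^0(X)$ is finitely generated by Theorem~\ref{t:dim}. As $X$ is zero-dimensional, $g$ lifts to a continuous real function $\tilde g$. The function $\alpha+\tilde g-\tilde g\circ S$ is integer-valued, and its integral against an invariant probability measure $\mu$ is $\alpha$. So $\alpha$ belongs to the image of $K^0(X)$ under $\mu$, which is finitely generated.
\end{proof}

In other words, the maximal equicontinuous factor of such a shift space is a rotation of a compact Lie group. It has no infinite odometer as a factor, which recovers the fact that aperiodic minimal automatic shift spaces are not eventually stable~\cite[Corollary~15]{GGLS}.

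\begin{corollary}\label{c:unit}
Let $X$ be an aperiodic primitive substitutive shift space generated by $(\sigma,\tau)$. If $X$ has an invertible representation, and in particular if it is eventually stable and not collapsing, then the Perron eigenvalue of $\sigma$ is an algebraic unit.
\end{corollary}

\begin{proof}
Let $x$ be the sequence generated by $(\sigma,\tau)$. By~\cite[Proposition~25]{GGLS} and its proof, there are substitutions $\psi$ and $\alpha$, a fixed point $x'$ of $\alpha$, and prefixes $u^{(n)}$ of $x$ of increasing length, such that $\psi\alpha^n$ maps the letters bijectively onto $\ret_X(u^{(n)})$ and $x=\psi\alpha^n(x')$. The sequence $x'$ is uniformly recurrent, and the images of the letters under $\alpha^n$ become arbitrarily long. So $\alpha$ is primitive. Let $\lambda$ be its Perron eigenvalue.

The letter frequencies $\nu_a$ of $x'$ form a Perron eigenvector of $\alpha$. The frequency of $u^{(n)}$ in $x$ is therefore
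\[
\Bigl(\sum_a\nu_a|\psi\alpha^n(a)|\Bigr)^{-1}=\lambda^{-n}\Bigl(\sum_a\nu_a|\psi(a)|\Bigr)^{-1}.
\]
These numbers belong to the image of $K^0(X)$ under the invariant measure. By Theorem~\ref{t:dim}, $\Z[\lambda^{-1}]$ is a finitely generated group, so $\lambda$ is a unit.

Finally, $x=\psi(x')$ is a letter-to-letter image of a fixed point of a primitive substitution whose Perron eigenvalue is a power of $\lambda$~\cite{Dur98a,Dur98b}. By Durand's version of Cobham's theorem~\cite{Dur98b}, two primitive substitutions that generate the same non-periodic sequence in this way have multiplicatively dependent Perron eigenvalues. So the Perron eigenvalue of $\sigma$ is also a unit.
\end{proof}

Neither alternative in Theorem~\ref{t:main} can be omitted. A Sturmian shift space is stable, and it is not collapsing by Corollary~\ref{c:eigen}. The shift space of Example~\ref{e:collapsing} is stable and is generated by a primitive substitution whose Perron eigenvalue is a power of $4$. By Corollary~\ref{c:unit}, it has no invertible representation.

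\section{Behavior under topological conjugacy}\label{s:conj}

It was shown in~\cite[Proposition~35]{GGLS} that derivation can destroy eventual stability. Example~\ref{e:collapsing} shows that a conjugacy can do the same.

\begin{theorem}\label{t:conj}
There is a stable primitive substitutive shift space on two letters that is topologically conjugate to a shift space which is not eventually stable.
\end{theorem}

\begin{proof}
Let $X=\eta[Z]$ be the stable shift space of Example~\ref{e:collapsing}. In a point of $X$, the word $ab$ occurs exactly at the beginnings of the blocks $ab$, $aba$ and $abb$. Replacing the first letter of each occurrence of $ab$ by a new letter $c$ is therefore a conjugacy from $X$ onto $\tilde X=\tilde\eta[Z]$, where
\[
\tilde\eta\from 1\mapsto cb,\ 2\mapsto cba,\ 3\mapsto cbb.
\]
These three words are the return words to $c$ in $\tilde X$. Hence, for $w\in\lang(Z)$, we have $\ret_{\tilde X}(\tilde\eta(w)c)=\tilde\eta(\ret_Z(w))$. Let $\varphi\from F_{\{a,b,c\}}\to\Z$ count the letter $c$. Then $\varphi\gen{\ret_{\tilde X}(\tilde\eta(w)c)}$ is generated by the lengths of the return words to $w$ in $Z$.

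The shift space $Z$ is aperiodic, minimal and $4$-automatic. By~\cite[Corollary~15]{GGLS}, these subgroups of $\Z$ do not eventually stabilize as $w$ is extended to the right. So $\tilde X$ is not eventually stable.
\end{proof}

The property that all conjugates be eventually stable is, of course, a conjugacy invariant. In finite topological rank it has the following description, which is close to the notion of stable shape studied for tiling spaces by Clark and Hunton~\cite{CH}.

\begin{proposition}\label{p:allconj}
Let $X$ have finite topological rank. All shift spaces conjugate to $X$ are eventually stable if and only if $X$ has a cofinal invertible tower. In that case $K^0(X)$ is finitely generated.
\end{proposition}

\begin{proof}
Let $(\Gamma_n)$ be a cofinal tower. The lifts to $\Gamma_m$ form a shift space conjugate to $X$. When labeled by the edges of $\Gamma_m$, the graphs $\Fold(\Gamma_n/\Gamma_m)$ are folded models of this shift space. If it is eventually stable, their size is bounded by Lemma~\ref{l:criterion}. If this holds for every $m$, then Lemma~\ref{l:bounded} gives a cofinal invertible tower.

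Conversely, let $(\Delta_n)$ be a cofinal invertible tower and let $\gamma\from X\to X'$ be a conjugacy. For large $n$, the letter $\gamma(x)_0$ depends only on the edge of $x$ in $\Delta_n$. Relabeling the edges by these letters gives an invertible tower for $X'$. We conclude by Propositions~\ref{p:tower-rep} and~\ref{p:rep-stable}, and by Theorem~\ref{t:dim}.
\end{proof}

\section{Open questions}

Our results leave two natural problems unresolved.

\begin{enumerate}
\item The representations of Theorems~\ref{t:main} and~\ref{t:stationary} use graphs that may have several vertices. Can one always choose graphs with a single vertex, so that the $\sigma_n$ are invertible substitutions in the classical sense?

\item The bound on the rank is used throughout Section~\ref{s:structure}, and we have no analogue of Theorem~\ref{t:main} without it. Is there a structural description of eventual stability in infinite topological rank? In particular, does Corollary~\ref{c:eigen} hold for all minimal shift spaces?
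\end{enumerate}

\end{document}
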